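\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\oO}{\mathcal{O}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\RHom}{\mathbf{R}\mathcal{H}om}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\title[Involutions and stable pairs on CY 4-folds]{Involutions and stable pair invariants \\ of Calabi-Yau 4-folds}
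\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao, Maulik and Toda proved their conjectures on stable pairs and Gopakumar-Vafa type invariants for certain curve classes on the product of a Calabi-Yau 3-fold and an elliptic curve. We give a short proof of this theorem. Inversion on the elliptic curve changes the sign of the holomorphic 4-form, so its eigenspaces split the obstruction theory into isotropic halves. Siebert's formula then reduces the comparison of virtual classes to a line of $K$-theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $X$ be a Calabi-Yau 4-fold. Klemm and Pandharipande \cite{KP} extracted Gopakumar-Vafa type invariants $n_{0,\beta}(\gamma_1,\ldots,\gamma_l)$ and $n_{1,\beta}$ from its Gromov-Witten theory. Cao, Maulik and Toda \cite{CMT2} defined invariants $P_{1,\beta}(\gamma_1,\ldots,\gamma_l)$ and $P_{0,\beta}$ from moduli spaces of stable pairs on $X$. They conjectured that, with suitable orientations,
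\begin{align}
P_{1,\beta}(\gamma_1,\ldots,\gamma_l)&=\sum_{\beta_1+\beta_2=\beta}n_{0,\beta_1}(\gamma_1,\ldots,\gamma_l)\,P_{0,\beta_2},\label{conj0}\\
\sum_{\beta\geqslant0}P_{0,\beta}\,q^\beta&=\prod_{\beta>0}M(q^\beta)^{n_{1,\beta}}.\label{conj1}
\end{align}
Here $M(q)=\prod_{k\geqslant1}(1-q^k)^{-k}$, $P_{0,0}=1$ and $n_{0,0}=0$.

\subsection{The main theorem}
The principal result of \cite{CMT2} on compact 4-folds, which is the first theorem of its introduction, is the following.

\begin{thm}[Theorems \ref{thm:g0}, \ref{thm:g1Y}, \ref{thm:g1E}]\label{main}
Let $X=Y\times E$, with $Y$ a Calabi-Yau 3-fold and $E$ an elliptic curve. For suitable orientations:
\begin{enumerate}
\item if $Y$ is a complete intersection in a product of projective spaces, then \eqref{conj0} holds for every irreducible class $\beta\in H_2(Y)\subseteq H_2(X)$ and all insertions;
\item \eqref{conj1} holds in every irreducible class $\beta\in H_2(Y)\subseteq H_2(X)$;
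\item \eqref{conj1} holds in the classes $r[E]$ for all $r\geqslant1$.
\end{enumerate}
\end{thm}

The work in this theorem is to pass from the virtual classes of the 4-fold to those of the 3-fold. We do this for all three parts at once, using the involution $\iota=\mathrm{id}_Y\times(-1)$.

Since $\iota$ negates the holomorphic 4-form, it negates the Serre duality form on the obstruction space. Its two eigenspaces are therefore maximal isotropic. It acts trivially on the moduli space, apart from a possible smooth factor $E$, so all actual obstructions lie in the invariant half. This orients the moduli space. It also expresses the virtual class in terms of the moduli scheme and one $K$-theory class (Proposition \ref{key}).

We use no lemma of \cite{CMT2}. As in that paper, two facts about 3-folds are quoted at the end: the formula for degree zero DT invariants, and Katz's genus zero formula for irreducible classes. Both are stated in Section \ref{sec:3fold}.

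The same proposition gives the theorem of \cite{CMT2} on local Fano 3-folds. This is explained in Section \ref{sec:fano}, which is not needed for Theorem \ref{main}. We do not revisit the other examples of \cite{CMT2}.

\subsection{Relation to earlier work}
The original proof compares the deformation theories on $X$ and $Y$ through a chain of distinguished triangles. It checks isotropy by computing Yoneda products, identifies Kuranishi maps, and constructs a compatible triple of truncated obstruction theories. The classes $r[E]$ need a second comparison and a Harder-Narasimhan argument.

There are now more general results. Park \cite{Park} developed virtual pull-backs for Oh-Thomas classes and deduced a pairs/sheaves correspondence for irreducible classes on any CY 4-fold. The reduction from sheaves on $X$ to sheaves on $Y$ is then a separate step, see \cite{CMT1,CQ}. Karpov and Thimm \cite{KT} recently proved \eqref{conj0} and \eqref{conj1} in general, with a correction for divisor insertions that does not affect irreducible classes. They extend Pardon's theory \cite{Par} to 4-folds, which requires orientations and virtual classes in analytic families. Our argument gives only the cases above, but needs none of this machinery.

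Computing a $\mathrm{DT}_4$ class from an isotropic half is an idea of Cao and Leung \cite{CL}, made algebraic by Oh and Thomas \cite{OT1}; see also \cite[\S4]{CQ} and \cite[\S1]{Park}. Taking the invariant part of an obstruction theory is familiar from \cite{GP}. The new point, to our knowledge, is that an involution supplies the half with no computation. Lemma \ref{product} uses a rigidity argument like those of \cite{CMT1,CQ}. In Lemma \ref{push}, the presentation of pairs inside a projective bundle is the one in \cite{Park}, and the use of Jouanolou's device to lift maps of obstruction theories is borrowed from \cite{KLT}. The Gromov-Witten calculations are standard and follow \cite{CMT2}.

\subsection{Notation and convention}
We work over $\CC$. Calabi-Yau (CY) means smooth with trivial canonical bundle, and projective except in Section \ref{sec:fano}. A non-zero effective class is \emph{irreducible} if it is not a sum of two such classes. The letter $\pi$ denotes the projection to the base of a family. For families of complexes on $Y$, we write $\chi_Y(F,G)$ for the class of $\dR\pi_*\RHom(F,G)$ in $K^0$ of the base. The cotangent complex of a scheme $Z$ is $\LL_Z$. Obstruction theories may take values in its truncation $\tau^{\geqslant-1}\LL_Z$.

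\section{Definitions and known results}

\subsection{GV type invariants}
The invariants of \cite{KP} are defined by
\begin{align*}
\sum_{\beta>0}\GW_{0,\beta}(\gamma_1,\ldots,\gamma_l)q^\beta&=\sum_{\beta>0}n_{0,\beta}(\gamma_1,\ldots,\gamma_l)\sum_{d\geqslant1}d^{\,l-3}q^{d\beta},\\
\sum_{\beta>0}\GW_{1,\beta}\,q^\beta&=\sum_{\beta>0}n_{1,\beta}\sum_{d\geqslant1}\frac{\sigma(d)}{d}q^{d\beta}+\frac1{24}\sum_{\beta>0}n_{0,\beta}(c_2(X))\log(1-q^\beta)\\
&\qquad-\frac1{24}\sum_{\beta_1,\beta_2}m_{\beta_1,\beta_2}\log(1-q^{\beta_1+\beta_2}),
\end{align*}
where $\sigma(d)=\sum_{i|d}i$. The meeting numbers $m_{\beta_1,\beta_2}$ vanish unless both classes have positive degree, and otherwise satisfy
\begin{align*}
m_{\beta_1,\beta_2}&=n_{0,\beta_1}\cdot n_{0,\beta_2}+m_{\beta_1,\beta_2-\beta_1}+m_{\beta_1-\beta_2,\beta_2}\qquad(\beta_1\neq\beta_2),\\
m_{\beta,\beta}&=n_{0,\beta}(c_2(X))+n_{0,\beta}\cdot n_{0,\beta}-\sum_{\beta_1+\beta_2=\beta}m_{\beta_1,\beta_2}.
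\end{align*}
The dot is the intersection pairing of linear forms on $H^4(X,\mathbb{Q})$. By induction on degree, $m_{\beta_1,\beta_2}=0$ unless both $\beta_i$ are sums of classes of rational curves. So for irreducible $\beta$, the identities \eqref{conj0} and \eqref{conj1} read
\begin{equation}\label{irred}
P_{1,\beta}(\gamma_1,\ldots,\gamma_l)=\GW_{0,\beta}(\gamma_1,\ldots,\gamma_l),\qquad P_{0,\beta}=\GW_{1,\beta}+\tfrac1{24}\GW_{0,\beta}(c_2(X)).
\end{equation}

\subsection{Review of Siebert's formula}
Let $Z$ be a quasi-projective scheme, embedded as a closed subscheme of a smooth variety $H$. Its Fulton class $c_F(Z)=c(T_H)\cap s(C_{Z/H})$ does not depend on $H$ \cite[Ex.~4.2.6]{Ful}. For $\xi\in K^0(Z)$ put
\[
S_d(Z,\xi):=\big\{c(\xi)^{-1}\cap c_F(Z)\big\}_d\in A_d(Z).
\]
Trivial summands of $\xi$ do not affect this class.

A perfect obstruction theory on $Z$ with virtual tangent complex $[T\to V]$ determines a cone $C\subseteq V$ of pure dimension $\rk T$ \cite{BF}. Siebert \cite[Prop.~4.4, Thm.~4.6]{Sie} showed that
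\begin{equation}\label{siebert}
c(T)\cap s(C)=c_F(Z),\qquad [Z]^{\vir}=S_{\rk T-\rk V}(Z,T-V).
\end{equation}

\subsection{Stable pair invariants}\label{sec:pairs}
The projective scheme $P=P_n(X,\beta)$ parametrizes maps $\oO_X\to F$ with zero-dimensional cokernel, where $F$ is pure of dimension one, $[F]=\beta$ and $\chi(F)=n$. Let $\II=(\oO\to\FF)$ be the universal pair, and set
\[
\TT:=\dR\pi_*\RHom(\II,\II)_0[1].
\]
This complex is perfect of amplitude $[0,2]$ and rank $2n$. The Atiyah class gives an obstruction theory $\phi\colon\TT^\vee\to\LL_P$ \cite{HT}, natural under automorphisms of $X$. A holomorphic 4-form $\omega\neq0$ and Serre duality give a non-degenerate pairing $\TT\otimes\TT\to\oO_P[-2]$.

We recall the virtual class of Oh and Thomas \cite[\S\S3--4]{OT1}; see also \cite[\S1]{Park}. Represent $\TT$, with its pairing, by any self-dual complex of vector bundles $[T\to V\to T^*]$, where $V$ is an orthogonal bundle. Then $[T\to V]$ is the virtual tangent complex of a perfect obstruction theory, and its cone $C\subseteq V$ is isotropic. An orientation of $P$ is the same as an orientation of $V$. Given one,
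\[
[P]^{\vir}=\sqrt{0_V^!}\,[C]\in A_n(P)[\tfrac12].
\]
We need one property. Suppose that a maximal isotropic subbundle $\Lambda\subseteq V$ contains the support of $C$. Then $\Lambda$ determines an orientation, and for this orientation
\begin{equation}\label{OT}
[P]^{\vir}=0^!_\Lambda[C].
\end{equation}
Only the support matters because $\sqrt{0_V^!}$ commutes with proper push-forward.

By \cite{OT2}, this class agrees in $H_{2n}(P,\ZZ[\frac12])$ with the Borisov-Joyce class \cite{BJ} used in \cite{CMT2}. So both give the same numbers
\[
P_{0,\beta}=\int_{[P_0(X,\beta)]^{\vir}}1,\qquad P_{1,\beta}(\gamma_1,\ldots,\gamma_l)=\int_{[P_1(X,\beta)]^{\vir}}\prod_{i=1}^l\tau(\gamma_i),
\]
where $\tau(\gamma)=\pi_*(\gamma\cup\ch_3(\FF))$ for $\gamma\in H^*(X,\ZZ)$.

\subsection{Two facts about CY 3-folds}\label{sec:3fold}
Let $Y$ be a CY 3-fold. The scheme $\Hilb^r(Y)$ has a perfect obstruction theory with virtual tangent complex $\dR\pi_*\RHom(I_{\mathcal Z},I_{\mathcal Z})_0[1]$, where $\mathcal Z$ is the universal subscheme. By \cite{Li,LP},
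\begin{equation}\label{macmahon}
\sum_{r\geqslant0}\deg[\Hilb^r(Y)]^{\vir}\,q^r=M(-q)^{\chi(Y)}.
\end{equation}

Next let $\beta$ be irreducible. Let $M_\beta$ be the moduli scheme of one-dimensional stable sheaves on $Y$ of class $\beta$ with $\chi=1$. It is projective and has a universal sheaf $\GG$. It carries a perfect obstruction theory of virtual dimension zero, whose virtual tangent class is $-\chi_Y(\GG,\GG)$ \cite{Tho,HT}. If $Y$ is a complete intersection in a product of projective spaces, then Katz's formula \cite{Katz} holds:
\begin{equation}\label{katz}
\deg[M_\beta]^{\vir}=\GW_{0,\beta}(Y).
\end{equation}
Indeed, by \cite[Prop.~2.2]{PT} the stable pair series of $Y$ in class $\beta$ is $\deg[M_\beta]^{\vir}\cdot q/(1+q)^2$ plus a Laurent polynomial. By \cite{PP} it becomes $\sum_g\GW_{g,\beta}(Y)u^{2g-2}$ under $-q=e^{iu}$. Comparing coefficients of $u^{-2}$ gives \eqref{katz}. The complete intersection hypothesis is used nowhere else, and it can be dropped by quoting \cite{Par} in place of \cite{PP}.

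\section{Involutions and virtual classes}

Let $\iota$ be an involution of a CY 4-fold $X$ with $\iota^*\omega=-\omega$ and $\iota_*\beta=\beta$. Let $A$ be an abelian variety of dimension $a\geqslant0$ which acts on $X$, preserves $\omega$, and satisfies $\iota(g\cdot x)=(-g)\cdot\iota(x)$. We will take $A=0$ or $A=E$.

Suppose that $\iota$ acts trivially on a closed subscheme $Q\subseteq P=P_n(X,\beta)$. The universal pair is equivariant, so $\TT|_Q$ splits into its invariant and anti-invariant parts,
\[
\TT|_Q=\TT^+\oplus\TT^-.
\]

\begin{prop}\label{key}
If the action map $Q\times A\to P$ is an isomorphism, then $P$ has an orientation for which
\[
[P]^{\vir}=S_{n-a}(Q,\TT^+)\times[A].
\]
\end{prop}

\begin{proof}
\emph{Step 1: an isotropic subbundle.} The involution negates $\omega$, hence also the pairing on $\TT|_Q$. So $\TT^+$ and $\TT^-$ are isotropic, and the pairing identifies $\TT^-$ with $(\TT^+)^\vee[-2]$. Represent $\TT^+$ by a complex of vector bundles $B^0\to B^1\to B^2$. Adding its shifted dual gives a self-dual representative of $\TT|_Q$, with
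\[
T=B^0\oplus(B^2)^*,\qquad V=B^1\oplus(B^1)^*
\]
and the hyperbolic form on $V$.

On $P=Q\times A$ the involution is $\mathrm{id}\times(-1)$. The anti-invariant part of $h^0(\TT^\vee|_Q)\cong\Omega_P|_Q=\Omega_Q\oplus\oO_Q^a$ is therefore $\oO_Q^a$. Thus
\[
\mathrm{Coker}(B^1\to B^2)=h^2(\TT^+)\cong h^0\big((\TT^-)^\vee\big)\cong\oO_Q^a.
\]
It follows that $K=\mathrm{Ker}(B^1\to B^2)$ is a subbundle of $B^1$, and that its annihilator $K^\perp\subseteq(B^1)^*$ is the image of $(B^2)^*$. Hence
\[
\Lambda:=K\oplus K^\perp\subseteq V
\]
is a maximal isotropic subbundle. In $K^0(Q)$ we have $K=B^1-B^2+a$ and $K^\perp=(B^2)^*-a$, so
\begin{equation}\label{TL}
T-\Lambda=B^0-B^1+B^2=\TT^+.
\end{equation}
Translation by $A$ identifies $\TT$, with its pairing, with the pull-back of $\TT|_Q$ along $P\to Q$. We pull back $T$, $V$ and $\Lambda$ accordingly, and obtain the cone $C\subseteq V$ of Section \ref{sec:pairs}.

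\emph{Step 2: the support of $C$ lies in $\Lambda$.} By translation it suffices to check this over a closed point $p\in Q$. The intrinsic normal cone lies in the intrinsic normal sheaf, whose points over $p$ are given by $\Ext^1(\LL_P,\CC_p)$ \cite{BF}. So a point $(b,b')\in C_p\subseteq B^1_p\oplus(B^1_p)^*$ is a cocycle of $\TT|_p$ whose class is in the image of the $\iota$-equivariant map
\[
\phi^*\colon\Ext^1(\LL_P,\CC_p)\longrightarrow H^1(\TT|_p).
\]
As $A$ is smooth, the source equals $\Ext^1(\LL_Q,\CC_p)$, on which $\iota$ acts trivially. Hence the class of $b'$ in $H^1(\TT^-|_p)$ is zero, that is, $b'\in K_p^\perp$. Also $b\in K_p$, because $b$ is a cocycle.

\emph{Step 3: the formula.} Orient $P$ by $\Lambda$. By \eqref{OT}, \cite[Ex.~4.1.8]{Ful} and the first identity in \eqref{siebert},
\[
[P]^{\vir}=0_\Lambda^![C]=\{c(\Lambda)\cap s(C)\}_n=S_n(P,T-\Lambda).
\]
The tangent bundle of $A$ is trivial, so $c_F(P)=c_F(Q)\times[A]$. Now apply \eqref{TL}.
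\end{proof}

The class of $\TT^+$ is easy to find.

\begin{lem}\label{Kclass}
Let $i\colon Y\hookrightarrow X$ be a smooth divisor fixed pointwise by $\iota$. Suppose that the universal sheaf over $Q$ is $i_*\FF$, for a family $\FF$ of sheaves on $Y$. Then
\[
\TT^+=\chi_Y(\oO,\FF)-\chi_Y(\FF,\FF)\quad\text{in }K^0(Q).
\]
\end{lem}

\begin{proof}
Work in $\iota$-equivariant $K$-theory, and let $\epsilon$ be the sign character. The involution acts trivially on $\FF$, and by $-1$ on $\omega$ and on the normal bundle $N$ of $Y$. Using $\II=\oO-i_*\FF$, Serre duality on $X$, and $\mathbf{L}i^*i_*\FF=\FF-\epsilon\,\FF\otimes N^*$, we get
\begin{align*}
\TT|_Q&=\chi_X(\oO,i_*\FF)+\chi_X(i_*\FF,\oO)-\chi_X(i_*\FF,i_*\FF)\\
&=\chi_Y(\oO,\FF)+\epsilon\,\chi_Y(\oO,\FF)^\vee-\chi_Y(\FF,\FF)+\epsilon\,\chi_Y(\FF,\FF\otimes N).
\end{align*}
Take the invariant part.
\end{proof}

\section{Product of elliptic curve and CY 3-fold}

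In this section $X=Y\times E$ and $\iota=\mathrm{id}_Y\times(-1)$.

\subsection{Irreducible classes from the 3-fold}
Fix an irreducible class $\beta\in H_2(Y)$. A pure sheaf of class $\beta$ on $X$ or $Y$ is torsion-free of rank one on an integral curve. It is therefore stable, and any non-zero section makes it a stable pair. We identify $Y$ with $Y\times\{0\}$.

\begin{lem}\label{product}
Translation gives an isomorphism $P_n(Y,\beta)\times E\to P_n(X,\beta)$.
\end{lem}

\begin{proof}
Take a family of stable pairs $\oO\to F$ on $X$ over a scheme $S$. Each support curve has degree zero over $E$, so it lies in one fibre of $X\to E$. Locally on $S$, then, $F$ is supported on $Y\times U\times S$ for an affine open $U\subseteq E$. A flat family of stable sheaves has only scalar endomorphisms \cite[Lem.~4.6.3]{HL}. Multiplication by functions thus gives a ring homomorphism
\[
\oO(U)\to\mathrm{End}(F)=\oO(S),
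\]
that is, a morphism $t\colon S\to U$. It is the unique morphism such that the ideal of its graph annihilates $F$, so the local morphisms glue. The family is then the translate by $t$ of a unique family on $Y$. This defines the inverse map.
\end{proof}

Proposition \ref{key} now applies with $Q=P_n(Y,\beta)$ and $A=E$. Together with Lemma \ref{Kclass} it gives
\begin{equation}\label{classY}
[P_n(X,\beta)]^{\vir}=S_{n-1}\big(P_n(Y,\beta),\xi\big)\times[E],\qquad\xi:=\chi_Y(\oO,\FF)-\chi_Y(\FF,\FF),
\end{equation}
where $\FF$ is the universal sheaf of $P_n(Y,\beta)$.

\medskip\noindent\textbf{Genus 0.} We first compute the degree of the zero-cycle in \eqref{classY} for $n=1$.

\begin{lem}\label{push}
We have $\deg S_0(P_1(Y,\beta),\xi)=\deg[M_\beta]^{\vir}$.
\end{lem}

\begin{proof}
Write $\dR\pi_*\GG=[K^0\to K^1]$, with vector bundles of ranks $k+1$ and $k$ on $M_\beta$. Let $p\colon W=\PP(K^0)\to M_\beta$ be the bundle of lines, and put $N=K^1\otimes\oO_W(1)$. A stable pair is a stable sheaf together with a line in its space of sections. So $Q=P_1(Y,\beta)$ is the zero scheme of the tautological section of $N$, and $\FF=\GG\otimes\oO_W(1)$ on $Y\times Q$. In particular,
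\begin{equation}\label{xi}
\xi=-\chi_Y(\GG,\GG)+T_{W/M_\beta}-N+1\quad\text{in }K^0(Q).
\end{equation}
Let $0^!\colon A_*(W)\to A_{*-k}(Q)$ be the Gysin map of this section. We claim that
\begin{equation}\label{gysin}
S_0(Q,\xi)=0^!\,p^*[M_\beta]^{\vir}.
\end{equation}
The lemma follows, since $[M_\beta]^{\vir}$ is a zero-cycle and $c_k(N)$ has degree one on each fibre $\PP^k$ of $p$.

To prove \eqref{gysin}, embed $W$ in some $\PP^m$. Let $\rho\colon W'\to W$ be the restriction of Jouanolou's bundle of affine spaces
\[
\{(x,H)\in\PP^m\times(\PP^m)^*:x\notin H\}\longrightarrow\PP^m.
\]
Then $W'$ and $Q'=\rho^{-1}(Q)$ are affine schemes. By homotopy invariance, $\rho^*\colon A_*(Q)\to A_{*+m}(Q')$ is an isomorphism \cite[Thm.~8.3]{Gil}.

On an affine scheme vector bundles are projective, which has three consequences. First, perfect obstruction theories lift from the truncated cotangent complex to the full one. Second, $\LL_{W'}$ splits as $\LL_{M_\beta}|_{W'}\oplus\Omega_{W'/M_\beta}$. Adding $\Omega_{W'/M_\beta}$ to the obstruction theory of $M_\beta$ thus gives a perfect obstruction theory $\mathbb{E}\to\LL_{W'}$, with virtual class $\rho^*p^*[M_\beta]^{\vir}$. Third, the map $N^*|_{Q'}\to\LL_{W'}|_{Q'}$ given by the section lifts to $\mathbb{E}|_{Q'}$, because the cone of $\mathbb{E}\to\LL_{W'}$ lies in degrees $\leqslant-2$.

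The cone of this lift is a perfect obstruction theory on $Q'$. By construction it is compatible with $\mathbb{E}$ over the zero section of $N$. Functoriality of virtual classes \cite[Thm.~1]{KKP} says that in this situation $[Q']^{\vir}=0^![W']^{\vir}$. Hence
\[
[Q']^{\vir}=\rho^*\,0^!\,p^*[M_\beta]^{\vir}.
\]
On the other hand, \eqref{siebert}, \eqref{xi} and $c_F(Q')=c(T_\rho)\cap\rho^*c_F(Q)$ give
\[
[Q']^{\vir}=S_m(Q',\rho^*\xi+T_\rho)=\rho^*S_0(Q,\xi).
\]
This proves \eqref{gysin}.
\end{proof}

For $\gamma\in H^j(X)$, let $\gamma/\beta\in H^{j-2}(E)$ be its integral over $\beta$ in the $Y$ direction. A stable map of class $\beta$ is constant in the $E$ direction, so $\Mbar_{g,0}(X,\beta)=\Mbar_{g,0}(Y,\beta)\times E$. The obstruction theory of the left side is that of $\Mbar_{g,0}(Y,\beta)$ plus the summand $\dR\pi_*\oO\otimes T_E$. Therefore
\begin{equation}\label{GWprod}
[\Mbar_{g,0}(X,\beta)]^{\vir}=\big(c_g(R^1\pi_*\oO)\cap[\Mbar_{g,0}(Y,\beta)]^{\vir}\big)\times[E].
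\end{equation}
Take $g=0$. The class $[\Mbar_{0,l}(X,\beta)]^{\vir}$ is the flat pull-back of \eqref{GWprod}, and $[\Mbar_{0,0}(Y,\beta)]^{\vir}$ is a zero-cycle supported at maps $f\colon\PP^1\to Y$ of class $\beta$. Over $\{f\}\times E$, the evaluation maps factor through a birational morphism to $(\PP^1)^l\times E$. Integrating over the copies of $\PP^1$ gives
\begin{equation}\label{GW0}
\GW_{0,\beta}(\gamma_1,\ldots,\gamma_l)=\GW_{0,\beta}(Y)\int_E\prod_{i=1}^l\gamma_i/\beta.
\end{equation}

\begin{thm}\label{thm:g0}
If $Y$ is a complete intersection in a product of projective spaces, then \eqref{conj0} holds for $\beta$.
\end{thm}

\begin{proof}
Take a pair in $P_1(Y,\beta)$ with support $D$. Over the family of its translates, the universal sheaf has fundamental cycle $D\times\Delta_E\subseteq Y\times E\times E$. So $\tau(\gamma)$ restricts to $\gamma/\beta$ on this copy of $E$. By \eqref{classY} and Lemma \ref{push},
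\[
P_{1,\beta}(\gamma_1,\ldots,\gamma_l)=\deg[M_\beta]^{\vir}\int_E\prod_{i=1}^l\gamma_i/\beta.
\]
By \eqref{katz} this equals \eqref{GW0}, which is the first identity in \eqref{irred}.
\end{proof}

\noindent\textbf{Genus 1.} Here every term vanishes.

\begin{thm}\label{thm:g1Y}
For any CY 3-fold $Y$ we have $P_{0,\beta}=n_{1,\beta}=0$. In particular \eqref{conj1} holds in class $\beta$.
\end{thm}

\begin{proof}
For $n=0$, the first factor in \eqref{classY} has dimension $-1$, so $P_{0,\beta}=0$. The same is true of the first factor in \eqref{GWprod} for $g=1$, so $\GW_{1,\beta}=0$. Finally $c_2(X)$ is pulled back from $H^4(Y)$, so $c_2(X)/\beta=0$, and $\GW_{0,\beta}(c_2(X))=0$ by \eqref{GW0}. Now use \eqref{irred}.
\end{proof}

\subsection{Multiples of the elliptic curve}
A curve of class $r[E]$ has degree zero against an ample divisor of $Y$. So all its components are fibres $\{y\}\times E$.

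\begin{lem}\label{hilb}
The map $Z\mapsto(\oO_X\to\oO_{Z\times E})$ is an isomorphism $\Hilb^r(Y)\to P_0(X,r[E])$.
\end{lem}

\begin{proof}
Let $s\colon\oO_X\to F$ be a point of $P_0(X,r[E])$. Then $F$ is a sheaf on $\mathrm{Spec}\,R\times E$ for some finite subscheme $\mathrm{Spec}\,R\subseteq Y$. Regarded as a sheaf on $E$, it is a vector bundle of rank $r$ and degree $\chi(F)=0$. The map $s\colon R\otimes\oO_E\to F$ is generically surjective.

Choose a subspace $R'\subseteq R$ of dimension $r$ such that $R'\otimes\oO_E\to F$ is generically an isomorphism. Its determinant is a non-zero section of a line bundle of degree zero, so it is an isomorphism everywhere. Thus $s$ is a surjection between trivial bundles on $E$. Its kernel is therefore $J\otimes\oO_E$ for a subspace $J\subseteq R$, and $J$ is an ideal. Hence $F=\oO_{Z\times E}$ with $Z=\mathrm{Spec}\,R/J$ of length $r$.

A family of such pairs over $S$ is thus an $S$-flat subscheme of $Y\times E\times S$ whose fibres are flat over $E$. By the fibrewise criterion it is flat over $E\times S$, and so defines a morphism $E\times S\to\Hilb^r(Y)$. This morphism contracts every fibre of $\pi\colon E\times S\to S$, and $\pi_*\oO=\oO_S$. It therefore factors through $S$, which gives the inverse map.
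\end{proof}

\noindent\textbf{Genus 1.} We now apply Proposition \ref{key} with $A=0$.

\begin{thm}\label{thm:g1E}
For any CY 3-fold $Y$ and suitable orientations,
\[
\sum_{r\geqslant0}P_{0,r[E]}\,q^r=M(q)^{\chi(Y)}=\prod_{r\geqslant1}M(q^r)^{n_{1,r[E]}}.
\]
In particular \eqref{conj1} holds in the classes $r[E]$.
\end{thm}

\begin{proof}
By Lemma \ref{hilb}, $\iota$ acts trivially on $P_0(X,r[E])=\Hilb^r(Y)$. The K\"unneth formula gives
\[
\TT=\dR\pi_*\RHom(I_{\mathcal Z},I_{\mathcal Z})_0[1]\otimes\dR\Gamma(E,\oO_E).
\]
The involution acts by $1$ on $H^0(\oO_E)$ and by $-1$ on $H^1(\oO_E)$. So $\TT^+$ is the virtual tangent complex of $\Hilb^r(Y)$. Proposition \ref{key} and \eqref{siebert} give $[P_0(X,r[E])]^{\vir}=[\Hilb^r(Y)]^{\vir}$. Reverse the orientation when $r$ is odd. The first equality is then \eqref{macmahon}.

A stable map of genus one and class $r[E]$ is an unramified cover of a fibre $\{y\}\times E$. There are $\sigma(r)$ connected covers of $E$ of degree $r$, each with $r$ automorphisms. The normal bundle of such a map is $T_yY\otimes\oO$. So each cover contributes a copy of $Y$ with obstruction bundle $T_Y$, and
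\[
\GW_{1,r[E]}=\chi(Y)\,\sigma(r)/r.
\]
Effective summands of $r[E]$ are multiples of $[E]$, and these contain no rational curves. Hence no genus zero invariant or meeting number contributes. The definition of $n_{1,\beta}$ gives $n_{1,[E]}=\chi(Y)$ and $n_{1,r[E]}=0$ for $r\geqslant2$, which is the second equality.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Local Fano 3-folds}\label{sec:fano}

Let $Y$ be a smooth Fano 3-fold and $X=K_Y$, and let $\iota$ be multiplication by $-1$ on the fibres. The complex $\TT$ can be computed on the compactification $\PP(K_Y\oplus\oO_Y)$. When the moduli space of pairs is projective, the construction of \cite{OT1} and the proofs of Proposition \ref{key} and Lemma \ref{Kclass} apply unchanged.

\begin{prop}\label{fano}
Let $\beta$ be an irreducible class such that every curve of class $\beta$ in $Y$ is smooth and rational. Then $P_0(X,\beta)$ is empty, and \eqref{conj0} holds for $\beta$.
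\end{prop}

\begin{proof}
A complete curve of class $\beta$ in $X$ maps isomorphically onto a smooth rational curve $D\subseteq Y$. Since $H^0(D,K_Y|_D)=0$, such curves and all flat families of them lie in the zero section. A stable pair on $D$ has $\chi\geqslant1$, with equality only for $\oO_D$. Hence $P_0(X,\beta)=\emptyset$ and
\[
P_1(X,\beta)=\Mbar_{0,0}(X,\beta)=\Mbar_{0,0}(Y,\beta),
\]
and $\iota$ acts trivially on this scheme.

Let $\mathcal D$ be the universal curve, $N$ its normal bundle in $Y$, and $U$ the vector bundle $R^1\pi_*(K_Y|_{\mathcal D})$. By Lemma \ref{Kclass}, the local-to-global spectral sequence and $\wedge^2N=\omega_\pi\otimes K_Y^{-1}$,
\[
\TT^+=\dR\pi_*N-\dR\pi_*(\wedge^2N)=\dR\pi_*N-U^*.
\]
This is the virtual tangent class obtained by adding $U^*$ to the obstruction bundle of $\Mbar_{0,0}(Y,\beta)$. By Proposition \ref{key} with $A=0$ and \eqref{siebert},
\[
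[P_1(X,\beta)]^{\vir}=e(U^*)\cap[\Mbar_{0,0}(Y,\beta)]^{\vir}=(-1)^{\rk U}[\Mbar_{0,0}(X,\beta)]^{\vir}.
\]
The sign is absorbed by the orientation. Both theories define insertions by integrating over the fibres of $\mathcal D$, so the first identity in \eqref{irred} follows.
\end{proof}

The hypothesis holds for every irreducible class on a smooth hypersurface of degree at most four in $\PP^4$, where the only such class is that of a line. It also holds on $S\times\PP^1$ with $S$ a toric del Pezzo surface. There an irreducible class contains a torus-invariant curve, so it is the class of $\{\mathrm{pt}\}\times\PP^1$ or a class on $S$ of arithmetic genus zero. For $Y=\PP^3$ and the class of a line, $n_{1,\beta}=0$ by \cite[Table~1]{KP}, so \eqref{conj1} holds too. These are the cases in the local Fano theorem of \cite{CMT2}.

\end{document}
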